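\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\RE}{Re}

\begin{document}
\title[Radial limits of tails of colored Jones polynomials]{Truncated sums, arborescences, and the radial limits of tails of colored Jones polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tail of the colored Jones polynomial of the torus link $T(2,2m)$ is a false theta function, and its radial limits at roots of unity are $1/m$ times a truncated $q$-hypergeometric sum. We extend this result of Hikami and Lovejoy--Sarma to all alternating links, whose tails have no known closed form in general. Every such tail has a finite radial limit at every root of unity. If the Tait graph is bipartite, the limit is a truncated sum divided by the leading coefficient of the Alexander polynomial. Otherwise it is zero. In the bipartite case we also prove a strange identity for the full asymptotic expansions, and show that a nonconstant tail is never modular.
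\end{abstract}

\maketitle

\section{Introduction}
Our aim is to find the radial limits, at all roots of unity, of the tail of the colored Jones polynomial of an arbitrary alternating link. We use the notation
\[
(x)_n=\prod_{i=0}^{n-1}(1-xq^i)\quad(0\le n\le\infty),\qquad \begin{bmatrix}n\\k\end{bmatrix}=\frac{(q)_n}{(q)_k(q)_{n-k}}.
\]
The model for our results is a series of Hikami \cite{Hik}, given for $m\ge2$ by
\begin{equation}\label{hikami}
\begin{aligned}
h_{2m}(q)&=\sum_{n_{m-1}\ge\cdots\ge n_1\ge0}(-1)^{n_{m-1}}q^{\binom{n_{m-1}+1}2}\prod_{i=1}^{m-2}q^{n_i^2+n_i}\begin{bmatrix}n_{i+1}\\n_i\end{bmatrix}\\
&=\sum_{k\ge0}q^{mk^2+(m-1)k}(1-q^{2k+1}).
\end{aligned}
\end{equation}
Let $Y_{m,N}(q)$ be the part of the first sum with $n_{m-1}\le N-1$. If $\zeta$ is a primitive $N$th root of unity, then
\begin{equation}\label{model}
\lim_{q\to\zeta}h_{2m}(q)=\frac1m\,Y_{m,N}(\zeta).
\end{equation}
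All limits $q\to\zeta$ in this paper are radial. Hikami proved \eqref{model} for $\zeta=e^{2\pi i/N}$ using the Kashaev invariant, and conjectured the analogue for a family of companion series. Lovejoy and Sarma \cite{LS} proved the conjecture at all roots of unity with Bailey pairs and found three more families; see \cite{LOS} for related work. These proofs depend on knowing that the series is a false theta function. They leave open how far the phenomenon extends, and what the constant $m$ means.

There is a natural class of series in which to ask. Normalize the colored Jones polynomials of an alternating link $L$ to be $1$ on the unknot, and divide each by its lowest term. As observed by Dasbach and Lin \cite{DL} and proved by Armond \cite{Ar} and Garoufalidis and L\^e \cite{GL}, they converge coefficientwise to a power series $\Phi_L(q)$, the \emph{tail} of $L$. The series $h_{2m}$ is the tail of $T(2,2m)$.

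The tail is computed from a graph. Let $G$ be a $2$-connected simple plane graph with $E$ edges. A \emph{corner} is a pair $c=(p,v)$, where $p$ is a face and $v$ is a vertex of $p$. Corners $(p,v)$ and $(p,w)$ are \emph{adjacent} if $vw$ is an edge of $p$. Fix a corner $c_0=(p_0,v_0)$ of the unbounded face. A \emph{state} assigns integers $a_p$ to the faces and $b_v$ to the vertices so that $a_{p_0}=b_{v_0}=0$ and $x_c=x_{pv}:=a_p+b_v\ge0$ for each corner. With $\ell_p$ the length of $p$, put
\[
A=\sum_{\{c,c'\}\text{ adjacent}}x_cx_{c'},\qquad B=2\sum_vb_v+\sum_p(\ell_p-2)a_p,
\]
and
\begin{equation}\label{tail}
\Phi_G(q)=(q)_\infty^E\sum_{\text{states}}\frac{(-1)^Bq^{(A+B)/2}}{\prod_c(q)_{x_c}}.
\end{equation}
Now take a reduced alternating diagram of a non-split link $L$. One of its two checkerboard graphs governs the tail, and we call it the \emph{Tait graph}. Replace each class of parallel edges by one edge, and let $G_1,\dots,G_s$ be the blocks of the result that are not single edges. Then, by \cite{AD1,GL} in the form given in \cite{GV},
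\begin{equation}\label{blocks}
\Phi_L=\Phi_{G_1}\cdots\Phi_{G_s}.
\end{equation}

The $b$-cycle gives a series $h_b$, which is \eqref{hikami} for even $b$ and a theta function for odd $b$. Many tails are products of the $h_b$ \cite{AD1,GV,KO,OS}, but in general no closed form is known. Osburn and Storzer \cite{OS} give numerical evidence towards a classification of the modular ones. The radial asymptotics of Nahm sums found by Garoufalidis and Zagier \cite{GZ} require a positive definite quadratic form, and $A$ is not definite. It is not even clear that $\Phi_G$ is bounded along a radius, since \eqref{tail} has $2E$ factorials in the denominator and only $E$ in the numerator.

To state our main result, suppose that $G$ is bipartite. Color its vertices white and black with $v_0$ white, writing $w$ for white vertices and $v$ for black ones, and color each corner like its vertex. Walk around each face keeping the face on the left. For each white corner $(p,w)$, draw an arc from the black vertex before $w$ to the black vertex after $w$. This produces a directed graph $D$ on the black vertices. Let $\kappa(G)$ be the number of spanning arborescences of $D$ with a prescribed root; it does not depend on the root.

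Choose a face $p_v$ at each black vertex $v$. Let $x=(x_{pw})$ range over the restrictions of states to the white corners. Thus $x$ determines the $a_p$ and $b_w$, and we put $S_v=\sum_{p\ni v}a_p+\sum_{w\sim v}b_w$. Let $k=(k_{pv})$ be nonnegative integers indexed by the black corners with $p\ne p_v$, and let $k_v=(k_{pv})_p$. Writing $|\cdot|$ for the sum of the entries of a vector, define
\begin{align*}
Q_0(x)&=\sum_{(p,w)}a_px_{pw}+\sum_wb_w+\sum_p\Big(\frac{\ell_p}2-1\Big)a_p-\sum_va_{p_v}(S_v+1),\\
Q(x,k)&=Q_0(x)+\sum_{(p,v),\ p\ne p_v}\left(\binom{k_{pv}+1}2+(a_p-a_{p_v})k_{pv}\right),\\
W_{x,k}(q)&=(-1)^{|k|}q^{Q(x,k)}\frac{\prod_v(q)_{S_v+|k_v|}}{\prod(q)_{x_{pw}}\prod(q)_{k_{pv}}}.
\end{align*}
The last quotient is a product of $q$-multinomial coefficients, so $W_{x,k}$ is a Laurent polynomial. Lemma \ref{multisum} shows that
\begin{equation}\label{polyform}
\Phi_G(q)=\sum_x\sum_kW_{x,k}(q),
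\end{equation}
which is the analogue of the first sum in \eqref{hikami}. Its truncation is
\[
Y_{G,N}(q)=\sum_{0\le x_{pw},\,k_{pv}\le N-1}W_{x,k}(q).
\]

\begin{theorem}\label{main}
If $G$ is bipartite and $\zeta$ is a primitive $N$th root of unity, then
\[
\lim_{q\to\zeta}\Phi_G(q)=\frac1{\kappa(G)}\,Y_{G,N}(\zeta).
\]
In particular, $\Phi_G(q)\to1/\kappa(G)$ as $q\to1$.
\end{theorem}

For the $2m$-cycle we have $\kappa(G)=m$, which accounts for the constant in \eqref{model}. The remaining graphs behave quite differently.

\begin{theorem}\label{odd}
If $G$ is not bipartite, there is a constant $\nu>0$, depending only on $G$, such that for every primitive $N$th root of unity $\zeta$,
\[
\Phi_G(\zeta e^{-t})=O\big(e^{-\nu/(N^2t)}\big)\qquad(t\searrow0).
\]
\end{theorem}

Theorem \ref{main} is the first term of a strange identity in the sense of Zagier \cite{Za}, with a series in the Habiro ring \cite{Ha} of $\mathbb Z[1/\kappa(G)]$.

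\begin{theorem}\label{strange}
If $G$ is bipartite, there are $g_n\in\mathbb Z[1/\kappa(G)][q^{\pm1}]$ with the following property. For every root of unity $\zeta$, the function $\Phi_G(\zeta e^{-t})$ has a complete asymptotic expansion in powers of $t$ as $t\searrow0$, and this is the Taylor expansion of $\sum_{n\ge0}(q)_ng_n(q)$ at $q=\zeta e^{-t}$.
\end{theorem}

We now return to links. Let $\Sigma$ be the checkerboard surface made of a disc for each vertex of the Tait graph and a half-twisted band for each edge. It is orientable exactly when the Tait graph is bipartite. Call a $q$-series \emph{modular} if its product with some $q^r$, $r\in\mathbb Q$, is a weakly holomorphic modular form of real weight, with unitary multiplier system, for a subgroup of finite index in $\mathrm{SL}_2(\mathbb Z)$.

\begin{theorem}\label{links}
The tail of a non-split alternating link $L$ has a finite radial limit at every root of unity.
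\begin{enumerate}
\item[(i)] If $\Sigma$ is orientable, the limit at $q=1$ is the reciprocal of the absolute value of the leading coefficient of the Alexander polynomial of $L$, oriented as the boundary of $\Sigma$. The tail is not modular unless it equals $1$.
\item[(ii)] If $\Sigma$ is not orientable, all the limits are zero. If the tail is modular, the corresponding form is a cusp form.
\end{enumerate}
\end{theorem}

The proofs have two parts. First, an inequality for the dilogarithm, whose equality case is Euler's reflection formula, shows that the summand in \eqref{tail} is never exponentially large. It also locates the states where the summand is not exponentially small. Second, we weight $W_{x,k}$ by $z^{|x|+|k|}$, find the asymptotics for small $z$, and continue them analytically to $z=1$. The computation for small $z$ uses familiar ideas. Its leading order combines the $q$-Lucas theorem with MacMahon's master theorem, its higher orders follow the pattern of Rozansky's loop expansion \cite{Ro}, and the passage to the Habiro ring is modelled on \cite{GSWZ,GW}.

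Section 2 contains the dilogarithm estimates and the proof of Theorem \ref{odd}. We prove Theorems \ref{main} and \ref{strange} in Section 3. Section 4 gives the proof of Theorem \ref{links} and three examples, and we end with remarks on quantum $q$-series identities and on what remains open.

\section{Proof of Theorem \ref{odd}}
In this section and the next, $\zeta$ is a primitive $N$th root of unity, $t>0$ is small, and
\[
q=\zeta e^{-t},\qquad \tau=N^2t.
\]
The letter $C$ and the implied constants may depend on $G$ and $\zeta$ and may change from line to line. They do not depend on $t$ or on the summation variables. We need three lemmas.

\begin{lemma}\label{poch}
{\rm(i)} Uniformly for $|X|\le1$,
\[
\log|(Xq)_\infty|=-\frac{\RE\Li_2(X^N)}{\tau}+O(\log(1/t)).
\]
In particular, uniformly for $0\le n\le\infty$,
\begin{equation}\label{factorial}
\log|(q)_n|=\frac{\Li_2(e^{-Nnt})-\pi^2/6}{\tau}+O(\log(1/t)).
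\end{equation}
{\rm(ii)} Let $0<\eta<1$. For all sufficiently small $\epsilon>0$, if $|X|\le e^{2\epsilon}$ and $|\arg X^N|\le N\epsilon$, then
\[
|(Xq)_\infty|\le t^{-C}\exp\big(-(1-\eta)|X|^N/\tau\big).
\]
\end{lemma}

\begin{proof}
For $|X|\le1$ we have
\[
\log(Xq)_\infty=-\sum_{m\ge1}\frac{X^mq^m}{m(1-q^m)}.
\]
If $N\nmid m$, then $|1-q^m|$ is bounded below, so these terms contribute $O(\sum e^{-mt}/m)=O(\log(1/t))$. If $N\mid m$, then
\[
\frac{q^m}{1-q^m}=\frac1{mt}+O\Big(\min\Big(1,\frac1{mt}\Big)\Big).
\]
The main terms sum to $-\Li_2(X^N)/\tau$ and the errors to $O(\log(1/t))$. This proves (i), since $(q)_n=(q)_\infty/(q^{n+1})_\infty$.

The function $\Li_2(Z)/Z$ is continuous on the closed unit disc and at least $1$ on $[0,1]$. Hence, for small $\epsilon$, we have $\RE\Li_2(Z)\ge(1-\eta/2)|Z|$ when $|Z|\le1$ and $|\arg Z|\le N\epsilon$. This gives (ii) for $|X|\le1$. If $1<|X|\le e^{2\epsilon}\le2$, split off the first $J=\lceil t^{-1}\log|X|\rceil$ factors, each of modulus at most $3$. Applying (i) to $Xq^J$ gives
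\[
\log|(Xq)_\infty|\le\frac{2\epsilon N^2\log3-(1-\eta/2)}{\tau}+O(\log(1/t)),
\]
and the numerator is at most $-(1-\eta)e^{2N\epsilon}$ for small $\epsilon$.
\end{proof}

\begin{lemma}\label{dilog}
For $u,u'\ge0$ let $\mathcal D(u,u')=uu'+\Li_2(e^{-u})+\Li_2(e^{-u'})-\pi^2/6$. Then
\[
\mathcal D(u,u')\ge\Big(\sqrt{1-e^{-u}}-e^{-u'/2}\Big)^2.
\]
\end{lemma}

\begin{proof}
By continuity we may take $u>0$. Put $s_0=1-e^{-u}$ and regard both sides as functions of $s=e^{-u'}$. They vanish at $s=s_0$, the left side by Euler's formula
\[
\Li_2(s)+\Li_2(1-s)+\log s\,\log(1-s)=\pi^2/6.
\]
Their derivatives are $s^{-1}\log\frac{1-s_0}{1-s}$ and $1-\sqrt{s_0/s}$. For $s_0<s<1$ we have
\[
\frac1s\log\frac{1-s_0}{1-s}\ge1-\frac{s_0}s\ge1-\sqrt{\frac{s_0}s},
\]
and for $0<s<s_0$ both inequalities are reversed. Now integrate from $s_0$.
\end{proof}

\begin{lemma}\label{linear}
There are numbers $\theta_c>0$ such that $B=\sum_c\theta_cx_c$ for every state.
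\end{lemma}

\begin{proof}
By F\'ary's theorem \cite{Fa}, $G$ can be drawn with straight edges and the same faces. Let $\pi\theta_c$ be the angle at the corner $c$. The $\theta_c$ sum to $2$ around each vertex and to $\ell_p-2$ around each bounded face $p$. Since $a_{p_0}=0$, the formula follows.
\end{proof}

As $A\ge0$, Lemma \ref{linear} shows that \eqref{tail} converges absolutely for $|q|<1$. It also gives
\begin{equation}\label{count}
\sum_{\text{states}}e^{-tB/2}\le\prod_c\frac1{1-e^{-t\theta_c/2}}=O(t^{-2E}).
\end{equation}
Let $T$ be the term of \eqref{tail} belonging to a state, including the factor $(q)_\infty^E$. Put
\[
u_c=Ntx_c,\qquad \delta=\Big(\sum_{\{c,c'\}\text{ adjacent}}\mathcal D(u_c,u_{c'})\Big)^{1/2}.
\]
There are $2E$ corners and $2E$ adjacent pairs, and each corner lies in two pairs. Therefore \eqref{factorial} gives
\begin{equation}\label{term}
|T|\le t^{-C}e^{-tB/2}e^{-\delta^2/(2\tau)}.
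\end{equation}
It remains to bound $\delta$ from below.

\begin{proposition}\label{gap}
There is a constant $\mu>0$, depending only on $G$, such that the following holds for every state. If $G$ is not bipartite, then $\delta^2\ge\mu$. If $G$ is bipartite, then $\delta^2\ge\mu(1-e^{-u_c})$ for every white corner $c$.
\end{proposition}

\begin{proof}
Let $C_0=3\cdot2^E$ and $\mu=1/(4C_0^2)$. We may assume that $\delta^2<\mu$, that is, $C_0\delta<1/2$. Call a corner $c$ \emph{$\epsilon$-low} if $\sqrt{1-e^{-u_c}}\le\epsilon$, and \emph{$\epsilon$-high} if $e^{-u_c/2}\le\epsilon$. By Lemma \ref{dilog} and the symmetry of $\mathcal D$, a corner adjacent to an $\epsilon$-low corner is $(\epsilon+\delta)$-high, and a corner adjac to an $\epsilon$-high corner is $(\epsilon+\delta)$-low.

Each edge touches four corners, two at each end. Call the edge \emph{$\epsilon$-polarized} if the two at one end are $\epsilon$-low and the two at the other end are $\epsilon$-high. We claim that if one of the four is $\epsilon$-low or $\epsilon$-high and $\epsilon+\delta\le1/2$, then the edge is $(2\epsilon+3\delta)$-polarized.

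Let the given corner lie in the face $p$, and let $p'$ be the face across the edge. We can name the ends $v$ and $w$ so that $(p,w)$ is $(\epsilon+\delta)$-low and $(p,v)$ is $(\epsilon+\delta)$-high. Since $u_{p'v}-u_{p'w}=u_{pv}-u_{pw}$ and $u_{p'w}\ge0$, we have
\[
e^{-u_{p'v}/2}\le e^{-u_{pv}/2}e^{u_{pw}/2}\le2(\epsilon+\delta).
\]
So $(p',v)$ is $2(\epsilon+\delta)$-high, and hence $(p',w)$ is $(2\epsilon+3\delta)$-low. This proves the claim.

The corner $c_0$ is $0$-low. Every edge can be reached from an edge touching $c_0$ by a chain of at most $E$ edges in which consecutive edges touch a common corner. By the claim, the $j$th edge of such a chain is $3(2^j-1)\delta$-polarized. Thus every edge is $C_0\delta$-polarized.

No corner is both $\frac12$-low and $\frac12$-high. It follows that all corners at a given vertex have the same type, and that the ends of each edge have opposite types. So $G$ is bipartite. The white corners are the low ones, and they satisfy $1-e^{-u_c}\le C_0^2\delta^2\le\delta^2/\mu$.
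\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Combining \eqref{count}, \eqref{term} and Proposition \ref{gap} gives $|\Phi_G(q)|\le t^{-C}e^{-\mu/(2\tau)}$. We may take $\nu=\mu/4$.
\end{proof}

The same estimates cut down the sum in the bipartite case. If a white corner has $x_c>t^{-1/2}$, then $1-e^{-u_c}\ge\sqrt t/2$, so $\delta^2\ge\mu\sqrt t/2$. Hence
\begin{equation}\label{cutoff}
\sum_{\substack{\text{states with }x_c>t^{-1/2}\\\text{for some white }c}}|T|=O(t^K)\qquad\text{for every }K.
\end{equation}

\section{Proofs of Theorems \ref{main} and \ref{strange}}
\subsection{Preliminaries}
Let $G$ be bipartite, and write $\kappa=\kappa(G)$. A black vertex $v$ of degree $d_v$ has $d_v$ incoming and $d_v$ outgoing arcs in $D$. The arcs at a white vertex form a directed cycle through its neighbors, so $D$ is strongly connected.

Draw the arc $(p,w)$ inside $p$, close to the two edges at that corner. Then $D$ is a plane graph whose faces correspond to the faces and the white vertices of $G$, and the arc $(p,w)$ has $p$ on its left and $w$ on its right. The integer circulations on a connected plane graph are exactly the differences, across the arcs, of integer functions on its faces. Taking the function to be $a_p$ on $p$ and $-b_w$ on $w$, we see that the vectors $x$ in \eqref{polyform} are exactly the nonnegative integer circulations on $D$ with $x_{c_0}=0$. The $a_p$ and $b_w$ are integer linear forms in $x$, and $S_v$ is the flow out of $v$. In particular $\sum_vS_v=|x|$.

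For $z\in\mathbb C$ and a black vertex $v$, put
\begin{equation}\label{H}
H_v(z)=\sum_{j\ge0}q^{j(S_v+1)}(q^{j+1})_\infty\prod_{p\ni v,\ p\ne p_v}(zq^{a_p-a_{p_v}+j+1})_\infty.
\end{equation}

\begin{lemma}\label{multisum}
For each $x$ we have
\begin{equation}\label{two}
\sum_kz^{|k|}W_{x,k}(q)=q^{Q_0(x)}\frac{\prod_vH_v(z)}{\prod_{(p,w)}(q)_{x_{pw}}}.
\end{equation}
At $z=1$ this is the sum of $T$ over the states that restrict to $x$. In particular, \eqref{polyform} holds.
\end{lemma}

\begin{proof}
We use two identities of Euler,
\[
(Xq)_\infty=\sum_{k\ge0}\frac{(-X)^kq^{\binom{k+1}2}}{(q)_k},\qquad\sum_{j\ge0}q^{j(M+1)}(q^{j+1})_\infty=(q)_M\quad(M\ge0).
\]
Expand each factor containing $z$ in \eqref{H} by the first, and then sum over $j$ by the second with $M=S_v+|k_v|$. The sums converge absolutely, and the result is \eqref{two}.

All the $\ell_p$ are even, so $B$ is even. A face $p$ has $\ell_p/2$ white corners, and expanding $A$ gives
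\[
\frac{A+B}2=\sum_{(p,w)}a_px_{pw}+\sum_wb_w+\sum_p\Big(\frac{\ell_p}2-1\Big)a_p+\sum_vb_v(S_v+1).
\]
Give one factor of $(q)_\infty^E$ to each of the $E$ black corners. The quotient $(q)_\infty/(q)_{x_{pv}}$ is $(q^{a_p+b_v+1})_\infty$, which vanishes when $a_p+b_v<0$. Substituting $b_v=j-a_{p_v}$, we find that the sum over $b_v$ is $q^{-a_{p_v}(S_v+1)}H_v(1)$, as required.
\end{proof}

Let $D^+$ be obtained from $D$ by deleting the arc $c_0$ and adding a loop at $v$ for each variable $k_{pv}$. The pairs $n=(x,k)$ are the nonnegative integer circulations on $D^+$, and $W_n$ contains one $q$-multinomial coefficient for each vertex, formed from the arcs leaving it. Put $\sigma_c=-1$ if $c$ is a loop and $\sigma_c=1$ otherwise. For numbers $\alpha_c$ attached to the arcs of $D^+$, let $M(\alpha)$ be the matrix whose $(v,v')$ entry is the sum of the $\alpha_c$ over the arcs from $v$ to $v'$. Define
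\[
\Delta(Z)=\det(I-ZM(\sigma))\in\mathbb Z[Z].
\]

\begin{lemma}\label{det}
We have $\Delta(1)=\kappa$, and $\Delta$ has no zero in $[0,1]$.
\end{lemma}

\begin{proof}
The Laplacian of $D$ has zero row and column sums. Its cofactors are therefore all equal, and they equal $\kappa$ by the matrix-tree theorem. The matrix $I-M(\sigma)$ is obtained from it by adding $1$ to a single entry, so $\Delta(1)=\kappa$. This is positive because $D$ is strongly connected.

For $0\le Z<1$, the row $v$ of $I-ZM(\sigma)$ has diagonal entry $1+(d_v-1)Z$. The moduli of its other entries sum to at most $d_vZ$, which is smaller. So the matrix is invertible.
\end{proof}

\subsection{Three propositions}
We compare the formal power series
\[
\mathcal F(z,q)=\sum_nz^{|n|}W_n(q)\in\mathbb Z[q^{\pm1}][[z]]
\]
with the entire function
\[
\Psi_t(z)=\sum_{x:\ \max x_c\le t^{-1/2}}\ \sum_kz^{|x|+|k|}W_{x,k}(\zeta e^{-t}).
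\]
By \eqref{cutoff} and Lemma \ref{multisum},
\begin{equation}\label{reduce}
\Phi_G(\zeta e^{-t})=\Psi_t(1)+O(t^K)\qquad\text{for every }K.
\end{equation}
Define $F_j(z)\in\mathbb C[[z]]$ by the formal expansion $\mathcal F(z,\zeta e^{-t})=\sum_{j\ge0}F_j(z)t^j$. Our first step is to show that these series are rational functions.

\begin{proposition}\label{rational}
Each $F_j(z)$ is a polynomial divided by a power of $\Delta(z^N)$, and
\[
F_0(z)=\frac1{\Delta(z^N)}\sum_{0\le n_c\le N-1}z^{|n|}W_n(\zeta).
\]
\end{proposition}

\begin{proof}
We first show that for integers $0\le r<N$ and $y\ge0$,
\begin{equation}\label{lucas}
(q)_{r+Ny}=\tau^y\,y!\,P_r(y,t),
\end{equation}
where $P_r\in\mathbb C[y][[t]]$ and $P_r(y,0)=\prod_{l=1}^r(1-\zeta^l)\neq0$. The $i$th block of $N$ factors on the left is
\[
(1-e^{-Nit})\prod_{l=1}^{N-1}\big(1-\zeta^le^{-(N(i-1)+l)t}\big).
\]
Since $\prod_{l=1}^{N-1}(1-\zeta^l)=N$, this is $i\tau$ times an element of $1+t\,\mathbb C[i][[t]]$. Take logarithms of these elements and sum over $1\le i\le y$. Each coefficient of the result is a polynomial in $y$. The last $r$ factors also lie in $\mathbb C[y][[t]]$, and \eqref{lucas} follows.

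Now write a circulation on $D^+$ as $n=r+Ny$, where $r$ and $y$ are vectors and $0\le r_c<N$. Fix $r$. Let $r_v^+$ and $r_v^-$ be the sums of $r$ over the arcs leaving and entering $v$, define $y_v^\pm$ in the same way, and put $\gamma_v^\pm=\lfloor r_v^\pm/N\rfloor$. Then $n$ is a circulation if and only if, for every $v$, we have $r_v^+\equiv r_v^-\pmod N$ and
\begin{equation}\label{balance}
y_v^++\gamma_v^+=y_v^-+\gamma_v^-.
\end{equation}
Denote the common value in \eqref{balance} by $m_v$. It equals $\lfloor(S_v+|k_v|)/N\rfloor$.

The exponent $Q(n)$ is $\sum\binom{k_{pv}+1}2$ plus a polynomial in $n$ with integer coefficients. For either parity of $N$, the quantity $(-1)^k\zeta^{\binom{k+1}2}$ changes sign when the integer $k$ increases by $N$. So $(-1)^{|k|}\zeta^{Q(n)}$ is $\prod_c\sigma_c^{y_c}$ times a number depending only on $r$. Also $e^{-tQ(n)}\in\mathbb C[y][[t]]$. Together with \eqref{lucas} this gives
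\begin{equation}\label{split}
W_n(q)=\tau^{\sum_v\gamma_v^+}R_r(y,t)\prod_vm_v!\prod_c\frac{\sigma_c^{y_c}}{y_c!},
\end{equation}
where $R_r\in\mathbb C[y][[t]]$ and $R_r(y,0)$ does not depend on $y$.

To sum over $y$ we use $\int_{\mathbb C}\xi^i\bar\xi^je^{-|\xi|^2}d^2\xi/\pi=\delta_{ij}\,i!$. For small $\alpha_c$ it gives
\[
\sum_{y\text{ satisfying }\eqref{balance}}\ \prod_vm_v!\prod_c\frac{\alpha_c^{y_c}}{y_c!}
=\int\exp\Big(\sum_{v,v'}M(\alpha)_{vv'}\xi_v\bar\xi_{v'}\Big)\prod_v\xi_v^{\gamma_v^+}\bar\xi_v^{\gamma_v^-}e^{-|\xi_v|^2}\frac{d^2\xi_v}\pi.
\]
This Gaussian integral equals $1/\det(I-M(\alpha))$ when all $\gamma_v^\pm$ vanish. In general, by Wick's formula, it is a polynomial in $\alpha$ divided by a power of $\det(I-M(\alpha))$. Inserting a polynomial in $y$ into the sum amounts to applying a polynomial in the operators $\alpha_c\,\partial/\partial\alpha_c$, and this preserves that form. Setting $\alpha_c=\sigma_cz^N$ and summing over the finitely many $r$ proves the first assertion.

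At $t=0$, only those $r$ with all $\gamma_v^+=0$ survive in \eqref{split}. For these, $r_v^+<N$ and $r_v^-\equiv r_v^+\pmod N$, so $r_v^-\ge r_v^+$. The two sides have the same sum over $v$, so they are equal. Thus $r$ is itself a circulation, all $\gamma_v^-$ vanish, and $R_r(y,0)=W_r(\zeta)$. The contribution of $r$ to $F_0$ is $z^{|r|}W_r(\zeta)/\Delta(z^N)$. Any other circulation $r$ with entries less than $N$ has $W_r(\zeta)=0$, by \eqref{split} with $y=0$. This gives the formula for $F_0$.
\end{proof}

Next we show that for small $z$ the formal expansion is an asymptotic one.

\begin{proposition}\label{small}
There is a $\rho>0$ such that, for every $K$ and uniformly for $|z|\le\rho$,
\[
\Psi_t(z)=\sum_{j<K}F_j(z)t^j+O_K(t^K).
\]
\end{proposition}

\begin{proof}
The Laurent polynomial $W_n$ is $\pm q^{Q(n)}$ times a polynomial of degree $O(|n|^2)$ whose coefficients are nonnegative and sum to at most $C^{|n|}$. We have $|Q(n)|\le C(1+|n|)^2$. If $\max x_c\le t^{-1/2}$, then also $tQ(n)\ge-C(1+|k|)$, because $|Q_0(x)|\le C/t$ and $|a_p|\le Ct^{-1/2}$. Hence, for such $n$ and $0\le t'\le t$,
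\[
\Big|\frac{d^K}{dt'^K}W_n(\zeta e^{-t'})\Big|\le C_K(1+|n|)^{2K}C_1^{|n|},
\]
with $C_1$ independent of $K$. At $t'=0$ the same bound holds for every $n$.

Take $\rho=1/(2C_1)$ and apply Taylor's theorem to each term of $\Psi_t$. The remainders sum to $O_K(t^K)$. The terms of $F_j(z)$ omitted by the cutoff have $|n|>t^{-1/2}$, so they also sum to $O_K(t^K)$.
\end{proof}

The series $\mathcal F(z,\zeta)$ need not converge at $z=1$. What allows us to reach that point is a polynomial bound in a thin sector.

\begin{proposition}\label{sector}
For sufficiently small $\epsilon>0$ we have $|\Psi_t(z)|\le t^{-C}$ on
\[
\Omega=\{z:\ 0<|z|<e^\epsilon,\ |\arg z|<\epsilon\}.
\]
\end{proposition}

\begin{proof}
Consider the cone of nonnegative real circulations $x$ on $D$ with $x_{c_0}=0$. On it define
\[
\mathcal E(x)=\sum_v\ \sum_{c\text{ leaving }v}x_c\log\frac{d_vx_c}{S_v},
\]
where terms with $x_c=0$ are zero. This function is continuous and homogeneous of degree one. By Jensen's inequality each inner sum is nonnegative, and it vanishes only if all $d_v$ arcs leaving $v$ carry the same value.

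Suppose that $\mathcal E(x)=0$. Then $S_v=0$ at the initial vertex of $c_0$. If $S_v=0$, all arcs entering $v$ carry zero, so $S$ vanishes at their initial vertices too. Strong connectivity gives $x=0$. By compactness there is therefore a $\mu_1>0$ with $\mathcal E(x)\ge\mu_1|x|$ on the cone. Choose $\eta$, and then $\epsilon$, so small that Lemma \ref{poch}(ii) applies and
\begin{equation}\label{slack}
e^{N\epsilon}(1-\eta)^{-2}\le e^{\mu_1}.
\end{equation}

Now let $z\in\Omega$, and let $x$ be integral with $\max x_c\le t^{-1/2}$. Then $|q|^{Q_0(x)}=O(1)$ and $|q|^{a_p-a_{p_v}}=1+O(\sqrt t)$. Apply Lemma \ref{poch}(ii) to each infinite product in \eqref{H}. With
\[
s=e^{-Njt},\qquad\lambda_v=(1-\eta)^2\big(1+(d_v-1)|z|^N\big),
\]
the $j$th term has modulus at most $t^{-C}e^{-jt}s^{S_v/N}e^{-\lambda_vs/\tau}$. Maximizing over $s>0$ and summing $e^{-jt}$ over $j$, we obtain
\[
|H_v(z)|\le t^{-C}\Big(\frac{NtS_v}{e\lambda_v}\Big)^{S_v/N}.
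\]
For the denominators we use
\[
\Li_2(e^{-u})-\frac{\pi^2}6=\int_0^u\log(1-e^{-s})\,ds\ge u\log u-u-\frac{u^2}2.
\]
Since $tx_c^2\le1$, it follows from \eqref{factorial} that
\[
|(q)_{x_c}|\ge t^C\Big(\frac{Ntx_c}e\Big)^{x_c/N}.
\]

Insert these bounds into \eqref{two}. The powers of $Nt/e$ cancel because $\sum_vS_v=|x|$, and we find
\[
\Big|\sum_kz^{|x|+|k|}W_{x,k}(q)\Big|\le t^{-C}e^{-\mathcal E(x)/N}\prod_v\Big(\frac{d_v|z|^N}{\lambda_v}\Big)^{S_v/N}.
\]
For $Z\ge0$ we have $d_vZ/(1+(d_v-1)Z)\le\max(1,Z)$. So \eqref{slack} shows that the product over $v$ is at most $e^{\mu_1|x|/N}$, and the right side is at most $t^{-C}$. There are only $O(t^{-E/2})$ vectors $x$ in $\Psi_t$, which completes the proof.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{det} we may shrink $\epsilon$ so that $\Delta(z^N)$ has no zero in the closure of $\Omega$. By Proposition \ref{rational}, every $F_j$ is then holomorphic and bounded on $\Omega$. Fix a closed disc $U\subset\Omega$ on which $|z|\le\min(\rho,1/2)$. The function
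\[
\Psi_t(z)-\sum_{j<K}F_j(z)t^j
\]
is $O_K(t^K)$ on $U$ by Proposition \ref{small}. It is $O_K(t^{-C})$ on $\Omega$ by Proposition \ref{sector}, with $C$ independent of $K$.

Let $\omega>0$ be the harmonic measure of $\partial U$ in $\Omega\setminus U$ at the point $1$. By the two-constants theorem, the value of our function at $z=1$ is $O_K(t^{\omega K-C})$. Since $K$ is arbitrary, \eqref{reduce} gives the complete asymptotic expansion
\begin{equation}\label{expansion}
\Phi_G(\zeta e^{-t})\sim\sum_{j\ge0}F_j(1)t^j.
\end{equation}
Proposition \ref{rational} and Lemma \ref{det} give $F_0(1)=Y_{G,N}(\zeta)/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strange}]
Fix an integer $n\ge1$. By Proposition \ref{rational} there are integers $K$ and $J$ with the following property. If
\[
P(z)=\prod_{N\le n}\Delta(z^N)^K,
\]
then $P(z)F_j(z)$ is a polynomial of degree at most $J$, for every $j<n$ and every root of unity of order at most $n$. Let $f_n(q)$ be the sum of the coefficients of $z^0,\dots,z^J$ in $P(z)\mathcal F(z,q)$, divided by $P(1)=\kappa^{nK}$. Then $f_n\in\mathbb Z[1/\kappa][q^{\pm1}]$, and for every $\zeta$ of order at most $n$,
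\[
f_n(\zeta e^{-t})=\sum_{j<n}F_j(1)t^j+O(t^n).
\]
It follows that $f_{n+1}-f_n$ vanishes to order at least $n$ at every zero of $(q)_n$. The polynomial $(q)_n$ has leading coefficient $\pm1$ and zeros of multiplicity at most $n$. Hence $f_{n+1}-f_n=(q)_ng_n$ with $g_n\in\mathbb Z[1/\kappa][q^{\pm1}]$.

Put $g_0=f_1$. The partial sums of $\sum(q)_ng_n$ are the $f_n$, so its Taylor expansion at each root of unity is the right side of \eqref{expansion}.
\end{proof}

\section{Links and examples}
\subsection{Proof of Theorem \ref{links}}
By \eqref{blocks} and Theorems \ref{main} and \ref{odd}, all radial limits of $\Phi_L$ exist. If $\Sigma$ is not orientable, some $G_i$ is not bipartite, and $\Phi_L$ decays exponentially at every root of unity. If $\Sigma$ is orientable, the limit at $1$ is $1/\prod_i\kappa(G_i)$.

In the orientable case the Tait graph is the Seifert graph of a special alternating diagram of $\partial\Sigma$. We quote two facts about it; see \cite{MS,JKR} for the first and \cite{Tu,Ka} for the second. Here a \emph{hypertree} of a bipartite graph is the degree vector, on one fixed color class, of a spanning tree.
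\begin{itemize}
\item The leading coefficient of the Alexander polynomial is, up to sign, the number of hypertrees of the Seifert graph.
\item For a plane bipartite graph, the number of hypertrees is the number of arborescences of $D$.
\end{itemize}
The number of hypertrees ignores multiple edges and is multiplicative over blocks. So the leading coefficient is $\pm\prod_i\kappa(G_i)$.

Finally, suppose that $f=q^r\Phi_L(q)$ is a modular form of weight $w$ as in the introduction. Every cusp is represented by a rational number $\beta$. As $q=e^{2\pi i\beta}e^{-t}$ tends to the boundary, we have
\[
|f|\sim C_\beta\,t^{-w}e^{-\lambda_\beta/t},
\]
where $C_\beta>0$ and $\lambda_\beta$ is a positive multiple of the order of $f$ at the cusp. If $\Sigma$ is not orientable, every $\lambda_\beta$ is positive, so $f$ is a cusp form. If $\Sigma$ is orientable, the finite nonzero limit at $q=1$ forces $w=0$. The finiteness of the other limits then gives $\lambda_\beta\ge0$ for all $\beta$. So $f$ is a holomorphic modular form of weight zero and is constant, which means that $\Phi_L=1$.
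\qed

\subsection{Example 1}
Let $G$ be the $2m$-cycle. Then $D$ is an $m$-cycle with an arc in each direction along every side, and $\kappa(G)=m$. Correspondingly, $T(2,2m)$ bounds an annulus with $m$ full twists, and with this orientation its Alexander polynomial has leading coefficient $\pm m$. Theorem \ref{main} has the form \eqref{model}, with a different multisum for the same series $h_{2m}$.

\subsection{Example 2}
Let $G=K_{2,d}$ with $d\ge2$, which is a Tait graph of the pretzel link $P(2,\dots,2)$. Color the two vertices of degree $d$ white. Number the faces cyclically as $p_0,\dots,p_{d-1}$, and choose the face $p_{i-1}$ at the black vertex between $p_{i-1}$ and $p_i$. Then $\kappa(G)=d$, and \eqref{polyform} reads
\[
\Phi_G(q)=\sum q^b\prod_{i=1}^d(-1)^{k_i}q^{((a_i-a_{i-1}+k_i)^2+k_i)/2}\frac{(q)_{a_{i-1}+a_i+b+k_i}}{(q)_{a_{i-1}}(q)_{a_i+b}(q)_{k_i}}.
\]
The sum is over $b,a_i,k_i\ge0$ with $a_0=a_d=0$. The radial limit at a primitive $N$th root of unity is $1/d$ times the sum of the terms in which all $a_i+b$ and $k_i$ are less than $N$. For $d=2$ the truncated sum is $2$ when $N=2$ and $2-\zeta$ when $N=3$. These values agree with the limits $1$ and $(2-\zeta)/2$ of $h_4=\sum_{n\ge0}(-1)^nq^{\binom{n+1}2}$.

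For $d\ge3$ the series is not a product of the $h_b$. Indeed, the coefficient of $q$ in $\Phi_G$ is minus the cycle rank of $G$ \cite{DL}, so such a product would have $d-1$ factors with $b\ge3$. Each factor tends to $0$ or to $2/b\le1/2$ as $q\to1$, whereas $1/d>2^{1-d}$.

\subsection{Example 3}
Let $G$ consist of three paths of length three with common ends. This is a Tait graph of the pretzel knot $P(3,3,3)=9_{35}$. The graph $D$ is a directed triangle together with a fourth vertex, joined in both directions to each of the other three. So $\kappa(G)=2^3-1=7$, in agreement with the Alexander polynomial $7X-13+7X^{-1}$.

The tail tends to $1/7$ as $q\to1$, and its radial limit at each root of unity $\zeta$ lies in $\frac17\mathbb Z[\zeta]$. It is not modular. It is not a product of the $h_b$ either, since two factors would be needed and $7$ is prime.

\section{Concluding Remarks}
The series $\Phi_G$ is a link invariant, while the polynomial $Y_{G,N}$ depends on the corner $c_0$, the coloring and the faces $p_v$. By Theorem \ref{main}, any two choices give the same value at primitive $N$th roots of unity. So bipartite plane graphs are a source of quantum $q$-series identities in the sense of Lovejoy \cite{Lo}. For the $2m$-cycle, comparison with \eqref{model} also gives $Y_{G,N}(\zeta)=Y_{m,N}(\zeta)$.

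Armond and Dasbach \cite{AD2} showed that the tail of an adequate link is a product of tails of alternating links. These tails therefore also have finite radial limits at all roots of unity.

We leave three matters open. We have not treated the companions of $h_{2m}$ studied in \cite{Hik,LS}. We do not find the exact rate of decay in Theorem \ref{odd}. Finally, Hikami showed that $NY_{m,N}$ is a Kashaev invariant, and we have not identified $Y_{G,N}(\zeta)$ with a known quantum invariant in general. We expect it to be, up to a unit, the leading coefficient of the ADO invariant of $\partial\Sigma$. This would agree with the conjecture of \cite{GHNPPS} that the Gukov--Manolescu series at a root of unity is an ADO invariant divided by an Alexander polynomial.

\end{document}
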